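\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}^+}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Thinner multiplicative bases of every order $h\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_h$ be the infimum of $\limsup A(x)\log^{1-1/h}x/x$ over the multiplicative bases $A$ of order $h$. Kocsis, Matolcsi, S\'andor and T\H ot\H os asked whether $c_h=1/\Gamma(1+1/h)$, the value obtained by partitioning the primes. We show that the answer is negative for every $h\ge3$. We also show that their lower bound is sharp up to the factor $(e^2h\log(eh))^{1/h}$. The case $h=2$ remains open.
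\end{abstract}

\section{Introduction}

A set $A\subseteq\Z$ is a \textit{multiplicative basis of order $h$} if every positive integer is a product of $h$ elements of $A$. Let $\mathrm{MB}_h$ be the family of these sets, and let $A(x)$ be the number of elements of $A$ up to $x$. We study the constant
\[
c_h=\inf_{A\in\mathrm{MB}_h}\ \limsup_{x\to\infty}A(x)\frac{\log^{1-\frac1h}x}{x}.
\]
Raikov \cite{Ra} proved in 1938 that $1/\Gamma(\frac1h)\le c_h<\infty$. Eighty years later, Pach and S\'andor \cite{PS} placed $c_h$ between two positive absolute constants. Kocsis, Matolcsi, S\'andor and T\H ot\H os then sharpened both estimates.

\begin{thm}[{\cite[Th. 3 and Cor. 9]{KMST}}]\label{old}
For every $h\ge2$,
\[
\frac{\sqrt[h]{h!}}{\Gamma\left(\frac1h\right)}\le c_h\le\frac{1}{\Gamma\left(1+\frac1h\right)}.
\]
\end{thm}

The upper bound comes from Raikov's construction: split the primes into $h$ classes, and take the integers whose prime factors all lie in one class. Problem 1 of \cite{KMST} asks whether this is optimal for all $h\ge2$. The analogous statement for subsets of a finite set and disjoint unions is true asymptotically, by work of Ellis \cite{El} and of Ellis and Sudakov \cite{ES}. Our main result is that for integers it fails at every order except possibly the first.

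\begin{thm}\label{main}
For every $h\ge3$,
\[
c_h\le\left(\frac{9}{16}\right)^{\frac1h\left\lfloor\frac{h-1}2\right\rfloor}\frac{1}{\Gamma\left(1+\frac1h\right)}.
\]
\end{thm}

For $h=3,4,5$, the upper bounds $1.120$, $1.104$, $1.090$ of Theorem \ref{old} drop to $0.925$, $0.956$, $0.866$. For large $h$, our method gives more.

\begin{thm}\label{large}
For every $h\ge3$,
\[
c_h\le\left(e^2h\log(eh)\right)^{\frac1h}\frac{\sqrt[h]{h!}}{\Gamma\left(\frac1h\right)}.
\]
\end{thm}

Theorems \ref{old} and \ref{large} and Stirling's formula now give the order of the second term of $c_h$.

\begin{cor}
As $h\to\infty$, we have $\displaystyle\Big(\frac12+o(1)\Big)\frac{\log h}h\le ec_h-1\le\Big(\frac32+o(1)\Big)\frac{\log h}h$.
\end{cor}

Raikov's construction uses only the products with one factor from each class. To do better, several factors must share the same primes and still represent each integer almost uniquely. For Theorem \ref{main} we let two factors share their primes. We put a graph on the primes and prescribe the parities of the degrees inside each factor. This extends Gallai's theorem that every graph splits into two induced subgraphs with even degrees \cite[Problem 5.17]{Lo}. The possible parity patterns form a maximal singular subspace of a quadratic space, much as in Bouchet's isotropic systems \cite{Bo}. Every such subspace meets a cone over the classical nine-point ovoid of $Q^+(7,2)$ (see \cite{DMS} for these blocking sets), and this is the source of the constant $9/16$. For Theorem \ref{large} we use a random covering and repair it, in the spirit of Krivelevich, Sudakov and Vu \cite{KSV} and Pikhurko \cite{Pi}.

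In both cases one further factor coordinates the others, by means of a covering lemma (Lemma \ref{select}). Its proof is a variant of R\"odl's nibble \cite{Ro}, and it uses linear independence, as Ellis, Ivan and Leader \cite{EIL} did for Tur\'an problems. Related almost perfect coverings of Hamming spaces and abelian groups were found very recently (see \cite{Liu,LLL}); we do not use them.

The need for this further factor is why we fall short of $h=2$. We do not improve the lower bound in Theorem \ref{old}, and no value $c_h$ with $h\ge2$ is known. Two questions remain in particular.

\begin{prob}
Is $c_2=2/\sqrt\pi$? This is what is left of \cite[Problem 1]{KMST}.
\end{prob}

\begin{prob}
The ratio $\left(\Gamma(\frac1h)c_h\right)^h/h!$ lies between $1$ and $e^2h\log(eh)$. Is it bounded?
\end{prob}

\section{Proofs}

Fix $h\ge3$, and write $[N]=\{1,\dots,N\}$. For $f:\Z\to[0,\infty)$ put
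\[
d(f)=\Gamma\Big(\frac1h\Big)\limsup_{x\to\infty}\frac{\log^{1-\frac1h}x}{x}\sum_{n\le x}f(n),
\]
and let $d(B)=d(1_B)$ for a set $B$. Then $d$ is subadditive, $d(aB)=d(B)/a$, and $\Gamma(\frac1h)c_h$ is the infimum of $d(A)$ over $A\in\mathrm{MB}_h$. We write $\langle P\rangle$ for the set of integers all of whose prime factors lie in $P$, and $\omega(n)$ for the number of distinct prime factors of $n$.

We need two standard facts on multiplicative functions $f$ with $0\le f\le1$. The first is the Wirsing--Odoni theorem \cite[Pr. 4]{FMS}: if $\sum_{p\le x}f(p)=x/(h\log x)+O(x/\log^2x)$, then the upper limit defining $d(f)$ is a limit, and
\begin{equation}\label{WO}
d(f)=\prod_p\Big(1-\frac1p\Big)^{\frac1h}\Big(1+\frac{f(p)}p+\frac{f(p^2)}{p^2}+\cdots\Big)\in(0,\infty).
\end{equation}
Call a set $P$ of primes \textit{admissible} if $P(x)=x/(h\log x)+O(x/\log^2x)$, and then put $\kappa(P)=d(\langle P\rangle)$. Let $P_1,\dots,P_k$ be disjoint admissible sets with $\kappa(P_j)\le\kappa$. Since $1+\frac1{kp}\le(1-\frac1p)^{-1/k}$, formula \eqref{WO} gives
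\begin{equation}\label{mass}
d\left(\mu^2k^{-\omega}1_{\langle P_1\cup\dots\cup P_k\rangle}\right)\le\kappa,
\end{equation}
where $\mu$ is the M\"obius function.

The second fact is the uniform bound $\sum_{n\le x}f(n)\ll\frac{x}{\log x}\exp\sum_{p\le x}f(p)/p$, see \cite[Th. 01]{HT}. Throughout, let $y=\log^6x$, and let $\omega_y(n)$ count the prime factors of $n$ above $y$. If $k\ge2$ and $P$ is a union of $k-1$ admissible sets, the bound yields
\begin{equation}\label{negl}
\sum_{\substack{n\le x\\ p\mid n,\ p>y\ \Rightarrow\ p\in P}}k^{-\omega_y(n)}\ll\frac{x\log y}{\log x}(\log x)^{\frac{k-1}{kh}}=o\Big(\frac{x}{\log^{1-\frac1h}x}\Big).
\end{equation}

Our first lemma is an approximate form of the partition in \cite[Th. 7]{KMST}.

\begin{lem}\label{part}
Let $\kappa_0,\dots,\kappa_{h-1}$ be positive numbers with product $1$, let $W$ be a finite set of primes, and let $\eps>0$. The primes can be partitioned into admissible sets $P_0\supseteq W,P_1,\dots,P_{h-1}$ with $\kappa(P_j)\le(1+\eps)\kappa_j$ for all $j$.
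\end{lem}

\begin{proof}
Take a large integer $U$. Put the primes up to $U$ into $P_0$ and distribute the others cyclically. For $j\ge1$ we then have $\kappa(P_j)\ll\prod_{p\le U}(1-1/p)^{1/h}$, so $\kappa(P_j)<\kappa_j$. For each $j\ge1$ in turn, move primes above $U$ from $P_0$ to $P_j$ until $\kappa(P_j)\ge\kappa_j$ first holds. This takes finitely many moves, and at the end $\kappa(P_j)\le(1+1/U)\kappa_j$. Finally $\kappa(P_0)\le\kappa_0$, because $\prod_j\kappa(P_j)=1$ by \eqref{WO}.
\end{proof}

\begin{lem}\label{conc}
Let $g(n)$, $n\in\Z$, be nonnegative, uniformly bounded random variables. Suppose that for each large $x$ we can reveal some of the random choices so that, whatever their outcome,
\begin{enumerate}
\item $g(n)$ and $g(n')$ are conditionally independent if $n\ne n'$ and $\gcd(n,n')\le y$;
\item the conditional mean of $\sum_{n\le x}g(n)$ is at most $(D+o(1))\,x\log^{\frac1h-1}x\,/\,\Gamma(\frac1h)$.
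\end{enumerate}
Then $d(g)\le D$ almost surely.
\end{lem}

\begin{proof}
There are $O(x^2/y)$ pairs $n,n'\le x$ with $n=n'$ or $\gcd(n,n')>y$. By Chebyshev's inequality, the sum exceeds its conditional mean by $x/\log x$ with probability $O(\log^{-4}x)$. Apply the Borel--Cantelli lemma at the points $x_j=e^{\sqrt j}$, and note that $x_{j+1}/x_j\to1$.
\end{proof}

The next definition describes how $k$ factors may share their primes.

\begin{defn}
A \textit{$k$-scheme of cost $\sigma$} consists of a finite set $\cC$ of \textit{colours}, weights $t_c>0$ for $c\in\cC$, and a random family $\cF$ of $k$-subsets of $\cC$, with
\begin{equation}\label{marg}
\p(C\in\cF)\le\prod_{c\in C}t_c\qquad\text{for every $k$-set }C\subseteq\cC.
\end{equation}
We require that, whenever $P_1,\dots,P_k$ are disjoint admissible sets with $\kappa(P_j)\le\kappa$, there are sets $B_c\subseteq\Z$ such that:
\begin{enumerate}
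\item[(S1)] for every value $F$ taken by $\cF$, each squarefree $n\in\langle P_1\cup\dots\cup P_k\rangle$ lies in the product set $\prod_{c\in C}B_c$ for some $C\in F$;
\item[(S2)] $d\left(\sum_ct_c1_{B_c}\right)\le\sigma\kappa$.
\end{enumerate}
\end{defn}

Taking $\cF=\{\cC\}$, $|\cC|=k$, $t_c=1$ and the sets $\langle P_j\rangle$ gives a $k$-scheme of cost $k$. To turn schemes into bases, we will let a finite set of primes play the part of the randomness in $\cF$. The following lemma makes this possible.

\begin{lem}\label{select}
Let $\cF$ be a random family of $k$-subsets of a finite set $\cC$ with $\p(C\in\cF)\le\theta$ for all $C$, where $0<\theta\le1$. Let $0<\eps<1$. Then there are a finite set $V$ split into equal colour classes indexed by $\cC$, a number $z>0$, and families $\cX,\cY$ of subsets of $V$ with the following properties. Here $\nu=z|V|/|\cC|$ and $\|\cZ\|=e^{-z|V|}\sum_{Z\in\cZ}z^{|Z|}$.
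\begin{enumerate}
\item[(a)] $\|\cX\|\ge1-\eps$ and $\|\cY\|\le(1+\eps)\theta\nu^{-k}$.
\item[(b)] For each $X\in\cX$ there is a value $F$ of $\cF$ such that, for every $C\in F$, we can reach a member of $\cY$ by deleting from $X$ one point of each colour in $C$.
\end{enumerate}
\end{lem}

\begin{proof}
We use a number $\eta>0$ and integers $r,b,K,m$ with $r<b$, to be chosen in this order. In this proof $o(1)$ refers to $m\to\infty$, and ``bounded'' means bounded independently of $m$. Let $V$ be a disjoint union of \textit{blocks} $V_i$, $i\in I=\cC\times[b]$. Each block is a copy of $\F^{2m}$, and block $(c,j)$ has colour $c$. Put $z=m4^{-m}$, so that $\nu=bm$, and write $X_i=X\cap V_i$.

\medskip\noindent\textit{Step 1: types.}
A \textit{format} is a vector $(n_i)_{i\in I}$ of multiples of $K$ with $|n_i-m|\le m^{2/3}$. Fix a format, and let $\pi_i$ project $V_i$ onto its first $n_i$ coordinates. Call $X\subseteq V$ \textit{regular} if, for every $i$,
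\[
n_i-2K\le|X_i|\le n_i-K
\]
and the vectors $\pi_i(v)$, $v\in X_i$, are linearly independent. Call it a \textit{target} if moreover $|X_i|>n_i-2K$ for every $i$.

A \textit{type} is a tuple of subspaces $T_i\le\F^{n_i}$, each of codimension between $K$ and $2K$. The type $T(X)$ of a regular set is the tuple of the spans of the sets $\pi_i(X_i)$. A \textit{direction} is a set $\delta$ of $k$ blocks of distinct colours, and $C(\delta)$ denotes its set of colours. For types $S,T$ write $S\to_\delta T$ if $S_i$ is a hyperplane of $T_i$ for $i\in\delta$, and $S_i=T_i$ otherwise. We then call $T$ a \textit{successor} of $S$; the pair $S,T$ determines $\delta$. Every type has at most $\Delta=|I|^k4^{Kk}$ successors, a bounded number.

A \textit{$\delta$-deletion} of a target $X$ arises by deleting one point from each block of $\delta$. There are $(1+o(1))m^k$ such sets $Y$. They are regular, their types are distinct, and $T(Y)\to_\delta T(X)$. For a function $w$ on the types, put
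\[
\ell_w(X,\delta)=m^{-k}\sum_{Y\text{ a $\delta$-deletion of }X}w(T(Y)).
\]

\medskip\noindent\textit{Step 2: thinning.}
Let $w\ge0$ be bounded. Suppose that independent random sets $\cE_T$ of directions are attached to the types, and that the probabilities $p_T(\delta)=\p(\delta\in\cE_T)$ are bounded away from $0$. The \textit{thinning} of $w$ is the random function
\[
w^*(S)=w(S)\prod_{S\to_\delta T}\frac{1[\delta\in\cE_T]}{p_T(\delta)},
\]
where the product runs over all successors of $S$. It is bounded, and $\E w^*(S)=w(S)$. For each target $X$ of type $T$ and each $\delta$, with probability $1-o(1)$ we have
\begin{equation}\label{thin}
\ell_{w^*}(X,\delta)=\ell_w(X,\delta)\frac{1[\delta\in\cE_T]}{p_T(\delta)}+o(1).
\end{equation}
Indeed, given $\cE_T$, the first term on the right is the conditional mean of the left side. Consider two $\delta$-deletions that remove different points from every block of $\delta$. Their types together span $T$, so by dimension $T$ is their only common successor. Their terms in $\ell_{w^*}(X,\delta)$ are therefore conditionally independent, and the conditional variance is $O(1/m)$. The error terms in \eqref{thin} depend on $w$ and $p_T$ only through their bounds, and do not depend on $X$ or the format.

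\medskip\noindent\textit{Step 3: rounding.}
Let $X$ be a target and $C$ a $k$-set of colours. Say that $w$ \textit{supplies} $(X,C)$ if $\ell_w(X,\delta)\ge1$ for all $\delta$ with $C(\delta)=C$. Say that a family \textit{serves} $(X,C)$ if it contains a $\delta$-deletion of $X$ for some such $\delta$.

\smallskip\noindent\textbf{Claim.} \textit{Let $0\le r<b$ and $M$ be fixed, and let $0\le w\le M$. There is a random family $\cY$ of regular sets such that
\begin{equation}\label{cost}
\p(Y\in\cY)\le\frac{(1+\eta)\,w(T(Y))}{((b-r)m)^k}
\end{equation}
for every regular $Y$, and each pair supplied by $w$ is served by $\cY$ with probability at least $1-e^{-\eta r}-o(1)$. The error term is uniform in $w$, the pair and the format.}

\smallskip
We use induction on $r$, for all $b$ and $M$ at once. For $r=0$ take $\cY=\emptyset$. Let $r\ge1$. A \textit{transversal} is a set containing one block of each colour. Attach independent, uniformly random transversals $J_T$ to the types. From them we form two kinds of functions.
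\begin{itemize}
\item Let $u$ be the thinning of $w$ with $\cE_T=\{\delta:\delta\subseteq J_T\}$. Here $p_T(\delta)=b^{-k}$.
\item For each transversal $J$, let $w_J$ be the thinning of $b^{-|\cC|}w$ in which $\cE_T$ consists of all directions if $J_T=J$, and is empty otherwise. Then $\sum_J\E w_J=w$.
\end{itemize}
Now fix all $J_T$. \textit{Mark} each type $S$ independently with probability $\eta u(S)/(bm)^k$, and let $\cY_0$ consist of the regular sets of marked type.

Consider a transversal $J$ and a set $Z$ that is the part of some target in the blocks of $J$. The blocks outside $J$ form a smaller system, with $b-1$ blocks of each colour. For a type $T'$ of the smaller system, define a set $\cE_{T'}$ of its directions as follows. Given $\delta$, let $\delta_0\subseteq J$ be the direction with the same colours. Put $\delta$ into $\cE_{T'}$ if no type $(T',T(Z'))$ is marked, where $Z'$ runs through the $\delta_0$-deletions of $Z$. For fixed $J$ and $Z$, the sets $\cE_{T'}$ depend on disjoint sets of marks, so they are independent. Since $u$ is bounded, $\p(\delta\in\cE_{T'})$ is bounded away from $0$. Let $w_{J,Z}$ be the resulting thinning of the function
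\[
S'\longmapsto\frac{w_J(S',T(Z))}{1+\eta}.
\]
Now fix the marks as well. Each $w_{J,Z}$ is bounded, so the induction hypothesis with $b-1$ and $r-1$ gives random families $\cY_{J,Z}$. Let $\cY$ consist of $\cY_0$ and all sets $Y'\cup Z$ with $Y'\in\cY_{J,Z}$.

A set $Y$ and a transversal $J$ determine $Z$. Hence, with $S=T(Y)$,
\[
\p(Y\in\cY)\le\frac{\eta\,\E u(S)}{(bm)^k}+\sum_J\frac{\E w_J(S)}{((b-r)m)^k},
\]
and \eqref{cost} follows.

Next let $w$ supply $(X,C)$. Let $J=J_{T(X)}$, and let $\delta_0\subseteq J$ have colour set $C$. By \eqref{thin}, with probability $1-o(1)$ the transversals are such that
\[
\ell_u(X,\delta_0)\ge b^k-o(1)\qquad\text{and}\qquad\ell_{w_J}(X,\delta)\ge1-o(1)\quad\text{whenever }C(\delta)=C.
\]
Fix such transversals, and write $X=X'\cup Z$, where $Z$ is the part in $J$. Let $G$ be the event that no $\delta_0$-deletion of $X$ has marked type. Then
\[
\p(G)\le\exp\left(-\eta b^{-k}\ell_u(X,\delta_0)\right)\le e^{-\eta}+o(1).
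\]
If $G$ fails, then $\cY_0$ serves $(X,C)$. For each direction $\delta$ of the smaller system with $C(\delta)=C$, the event $G$ is exactly the event $\delta\in\cE_{T(X')}$. So by \eqref{thin}, on $G$ and outside an event of probability $o(1)$,
\[
\ell_{w_{J,Z}}(X',\delta)\ge\frac{1-o(1)}{(1+\eta)\p(G)}-o(1)\ge1,
\]
because $e^\eta>1+\eta$. In that case $w_{J,Z}$ supplies $(X',C)$. Thus $(X,C)$ is left unserved with probability at most $e^{-\eta}e^{-\eta(r-1)}+o(1)$, and the claim is proved.

\medskip\noindent\textit{Step 4: conclusion.}
Attach independent copies $\cF_T$ of $\cF$ to the types. Enlarge them independently at random to families $\cF_T'$ with $\p(C\in\cF'_T)=\theta$ for all $C$. Let $w$ be the thinning of the constant $(1+\eta)\theta$ with $\cE_T=\{\delta:C(\delta)\in\cF_T'\}$. For each target $X$, \eqref{thin} shows that with probability $1-o(1)$ the function $w$ supplies $(X,C)$ for all $C\in\cF_{T(X)}$. Apply the claim to $w$. Do all this for every format, and let $\cY$ be the union of the families obtained. Let $\cX$ consist of all sets that have the property in (b).

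Up to a factor $1-o(1)$, the quantity $\|\cZ\|\le1$ is the probability that $\cZ$ contains a random set $X$ whose points are chosen independently with probability $z/(1+z)$. The sizes $|X_i|$ are independent binomial variables with mean $m+o(1)$. With probability $1-o(1)$, they are the sizes of a target in exactly one format. Given these sizes, linear independence fails in a given block with probability at most $2^{-K}+o(1)$. Also, a size $|X_i|$ is allowed in a regular set for at most two values of $n_i$, and for two only if $K$ divides it. Therefore
\begin{align*}
\E\|\cX\|&\ge1-|I|2^{-K}-2^{|\cC|}e^{-\eta r}-o(1),\\
\E\|\cY\|&\le\Big(1+\frac1K+o(1)\Big)^{|I|}\frac{(1+\eta)^2\theta}{((b-r)m)^k}.
\end{align*}
Choose $\eta$ small and then $r,b,K,m$ large, so that $\E\|\cX\|\ge1-\eps^2/4$ and $\E\|\cY\|\le(1+\eps/2)\theta\nu^{-k}$. By Markov's inequality, (a) fails with probability at most $\frac\eps4+\frac{1+\eps/2}{1+\eps}<1$.
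\end{proof}

\begin{lem}\label{transfer}
Let $k_1+\dots+k_s=h-1$, and suppose that there is a $k_i$-scheme of cost $\sigma_i$ for each $i$. Then
\[
\Gamma\Big(\frac1h\Big)c_h\le hD,\qquad\text{where}\quad D^h=\prod_{i=1}^s\Big(\frac{\sigma_i}{k_i}\Big)^{k_i}.
\]
\end{lem}

\begin{proof}
Let $\eps>0$ be small. Implied constants depend only on $h$.

We first equalize the weights within each scheme. For small $t>0$, replace each colour $c$ by $\lceil t_c/t\rceil$ copies, all with weight $t$ and with the set $B_c$. In each member of $\cF$, replace every colour by an independent, uniformly random copy. This preserves \eqref{marg} and (S1), and raises the cost by a factor that tends to $1$ as $t\to0$. So we may assume that scheme $i$ has constant weight $t_i\le1$ and cost $(1+\eps)\sigma_i$. Apply Lemma \ref{select} to it with $\theta=t_i^{k_i}$, obtaining $V_i,z_i,\nu_i,\cX_i,\cY_i$. From now on $V_i$ denotes this whole ground set.

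Take a block $W_i$ of consecutive large primes, made up of \textit{runs} of $|V_i|$ consecutive primes, whose reciprocals add up to nearly $z_i|V_i|$. Choose the sets $W_i$ disjoint, and let $W$ be their union. Distribute the primes of $W_i$ cyclically among the points of $V_i$, and give each prime the colour of its point. As the primes are taken larger, the sum of reciprocals at each point tends to $z_i$. So does the sum of the reciprocals of the least primes of the runs. Also $Z_i=\prod_{p\in W_i}(1-1/p)^{-1}$ tends to $e^{z_i|V_i|}$.

For a family $\cZ$ of subsets of $V_i$, let $\cZ^*$ be the finite set of products obtained by choosing a member of $\cZ$ and one prime at each of its points. If the primes are large enough, then
\begin{equation}\label{window}
\sum_{n\in\cX_i^*}\frac1n\ge(1-2\eps)Z_i,\qquad\sum_{n\in\cY_i^*}\frac1n\le(1+2\eps)\Big(\frac{t_i}{\nu_i}\Big)^{k_i}Z_i.
\end{equation}

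Put $\kappa_i=k_iDt_i/(\nu_i\sigma_i)$ and $\kappa_0=\prod_i\kappa_i^{-k_i}$. By Lemma \ref{part}, we can partition the primes into admissible sets $P_0$ and $P_{i,j}$, $j\in[k_i]$, with $\kappa(P_0)\le(1+\eps)\kappa_0$ and $\kappa(P_{i,j})\le(1+\eps)\kappa_i$. We may require $P_0$ to contain $W$ and all primes up to $1/\eps$. Let $B_{i,c}$ be the sets that scheme $i$ provides for $P_{i,1},\dots,P_{i,k_i}$, and define
\[
A_i=\{pa:\ p\in W_i,\ a\in B_{i,c},\ \text{where $c$ is the colour of $p$}\}.
\]
A run with least prime $p$ contains $\nu_i/z_i$ primes of each colour. So it contributes at most $(\nu_i/z_i)\sum_cB_{i,c}(x/p)$ to $A_i(x)$. Summing over the runs and using (S2), we get
\[
d(A_i)\le(1+O(\eps))\,\nu_i\sigma_i\kappa_i/t_i=(1+O(\eps))\,k_iD.
\]
Let $L$ be the set of integers with no prime factor in $W$ in which no prime outside $P_0$ has exponent exactly $1$. By \eqref{WO}, $d(L)\le(1+O(\eps))\kappa_0\prod_iZ_i^{-1}$. By \eqref{window}, the product set $A_0=\cY_1^*\cdots\cY_s^*L$ therefore satisfies
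\[
d(A_0)\le(1+O(\eps))\prod_i\Big(\frac{t_i}{\nu_i\kappa_i}\Big)^{k_i}=(1+O(\eps))\,D.
\]

Every $n$ can be written as $n=l\prod_iw_in_i$, where $l\in L$, $w_i\in\langle W_i\rangle$, and $n_i\in\langle\bigcup_jP_{i,j}\rangle$ is squarefree. Suppose that $w_i\in\cX_i^*$ for all $i$. Lemma \ref{select}(b) gives a family $F$ for $w_i$, and (S1) gives $C\in F$ with $n_i\in\prod_{c\in C}B_{i,c}$. By Lemma \ref{select}(b) again, $w_i$ is an element of $\cY_i^*$ times one prime of each colour in $C$. Thus $w_in_i$ is the product of an element of $\cY_i^*$ and $k_i$ elements of $A_i$. It follows that $n$ is a product of $h$ elements of $A_0\cup\dots\cup A_s$.

For the remaining $n$, take a second partition $P_0'\supseteq W,P_1',\dots,P_{h-1}'$ from Lemma \ref{part}, with $\kappa(P_0')\le2\eps^{\frac1h-1}$ and $\kappa(P_j')\le2\eps^{\frac1h}$ for $j\ge1$. Put
\[
A_0'=\langle P_0'\rangle\setminus\left(\cX_1^*\cdots\cX_s^*\,\langle P_0'\setminus W\rangle\right).
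\]
Every remaining $n$ lies in $A_0'\langle P_1'\rangle\cdots\langle P_{h-1}'\rangle$. Both sets in the definition of $A_0'$ have asymptotic formulas by \eqref{WO}, and \eqref{window} gives $d(A_0')\le2s\eps\,\kappa(P_0')$. So the union $A$ of all the sets $A_i$, $A_0'$ and $\langle P_j'\rangle$, $j\ge1$, lies in $\mathrm{MB}_h$ and has $d(A)\le(1+O(\eps))hD+O(\eps^{1/h})$. Let $\eps\to0$.
\end{proof}

We now build a $2$-scheme of cost less than $2$. A nondegenerate quadratic form $Q$ on $\F^{2n}$ is \textit{hyperbolic} if it vanishes on some subspace of dimension $n$. Such subspaces are called \textit{generators}, and vectors on which $Q$ vanishes are called \textit{singular}. A hyperbolic form has $(2^n-1)(2^{n-1}+1)\ge2^{2n-1}$ nonzero singular vectors, and by Witt's theorem its isometries act transitively on them. The following construction is classical.

\begin{lem}\label{ovoid}
Let $Q$ be hyperbolic on $\F^{2n}$, $n\ge4$. There is a random set $O$ of nonzero singular vectors that always meets every generator, and contains any given vector with probability at most $9\cdot2^{-n-3}$.
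\end{lem}

\begin{proof}
The form $\sum_{i<j}z_iz_j$ on $\F^8$ is nondegenerate and has $135$ nonzero singular vectors, so it is hyperbolic. The eight unit vectors and their sum are singular and pairwise nonorthogonal. So a generator contains at most one of these nine vectors. Its image under a uniformly random isometry contains $9\cdot15/135=1$ of them on average. Hence every generator contains exactly one.

In general, choose a subspace $R$ of dimension $n-4$ on which $Q$ vanishes. Then $R^\perp/R$ is hyperbolic of dimension $8$. Its nine vectors have $9\cdot2^{n-4}$ preimages in $R^\perp$. For every generator $\Lambda$, the image of $\Lambda\cap R^\perp$ is a generator of $R^\perp/R$, so $\Lambda$ contains one of the preimages. Let $O$ be the image of the set of preimages under a uniformly random isometry.
\end{proof}

\begin{lem}\label{two}
For each $r\ge3$ there is a $2$-scheme of cost $\displaystyle\frac32\cdot\frac{2^r+1}{2^r-1}$.
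\end{lem}

\begin{proof}
\textit{The colours and the family $\cF$.} For $u=(u_1,u_2,u_3,u_4)\in(\F^r)^4$ put $q(u)=u_1\cdot u_3+u_2\cdot u_4$. The colours are the vectors $u$ with $q(u)=0$. There are $2^{2r-1}(4^r+1)$ of them.

For nonzero $w\in(\F^r)^4$, put $\hat w=(0,w_2,w_3,0)$ and
\[
Q_w(\xi)=q(\xi+\hat w)=\xi_1\cdot(\xi_3+w_3)+(\xi_2+w_2)\cdot\xi_4.
\]
Since $z^2=z$ in $\F$, this is a quadratic form in $\xi$, with the same polar form as $q$. It vanishes on the subspace $\xi_1=\xi_4=0$, so it is hyperbolic. Also $Q_w(w)=0$. Hence $H_w=w^\perp/\{0,w\}$ is hyperbolic of dimension $2(2r-1)$. Each singular vector $\{\xi,\xi+w\}$ of $H_w$ gives a pair of colours
\begin{equation}\label{pair}
\{\xi+\hat w,\ \xi+\hat w+w\}.
\end{equation}
This pair determines both $w$ and the vector of $H_w$.

For each $(w_3,w_4)$, choose $(w_1,w_2)\ne0$ uniformly at random, and then a random set $O\subseteq H_w$ as in Lemma \ref{ovoid}. Put the pairs \eqref{pair} given by the vectors of $O$ into $\cF$. A given pair lies in $\cF$ with probability at most $9\cdot2^{-2r-2}/(4^r-1)$. So \eqref{marg} holds with the constant weight
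\[
t=\frac{3}{2(4^r-1)}.
\]

\medskip\noindent\textit{The sets $B_u$.} Given $P_1$ and $P_2$, attach a label $v_p\in\F^r$ to each of their primes, and take a bipartite graph between $P_1$ and $P_2$. Let $B_u$ be the set of squarefree $a\in\langle P_1\cup P_2\rangle$ such that, for $i=1,2$,
\begin{itemize}
\item the labels of the prime factors of $a$ in $P_i$ add up to $u_{i+2}$;
\item for each prime factor $p\in P_i$ of $a$, the number of neighbours of $p$ dividing $a$ is $u_i\cdot v_p$ modulo $2$.
\end{itemize}
Counting the edges inside $a$ from both sides shows that $B_u$ is empty unless $q(u)=0$.

We check (S1), for any labels and any graph. Let $X$ be the set of prime factors of a squarefree $n\in\langle P_1\cup P_2\rangle$, and let $X_i=X\cap P_i$. Put $w_{i+2}=\sum_{p\in X_i}v_p$, and let $(w_1,w_2)$ and $O$ be the choices made for $(w_3,w_4)$. In the graph induced on $X$, consider the following homogeneous linear system in $z\in\F^X$ and $\xi\in(\F^r)^4$:
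\begin{equation}\label{system}
\begin{aligned}
\sum_{p'\sim p}z_{p'}+(\deg p+w_i\cdot v_p)z_p&=\xi_i\cdot v_p&&(i=1,2,\ p\in X_i),\\
\sum_{p\in X_i}z_pv_p&=\xi_{i+2}&&(i=1,2).
\end{aligned}
\end{equation}
Let $\Lambda$ be the space of vectors $\xi$ that occur in its solutions. For a solution $(z,\xi)$, let $a$ be the product of the primes $p\in X_1$ with $z_p=0$ and the primes $p\in X_2$ with $z_p=1$. If $z_p=0$, then $p$ has $\sum_{p'\sim p}z_{p'}$ neighbours in its own factor, $a$ or $n/a$, modulo $2$. If $z_p=1$, it has $\deg p+\sum_{p'\sim p}z_{p'}$. So \eqref{system} gives
\begin{equation}\label{factors}
a\in B_{\xi+\hat w}\qquad\text{and}\qquad n/a\in B_{\xi+\hat w+w}.
\end{equation}
In particular, $Q_w$ vanishes on $\Lambda$. Taking all $z_p=1$ shows that $w\in\Lambda$.

In matrix form, \eqref{system} reads $Mz=U^{\mathsf T}(\xi_1,\xi_2)$ and $Uz=(\xi_3,\xi_4)$, where $M$ is symmetric. Let $\rho$ be the rank of the matrix $(M\ \ U^{\mathsf T})$. The solutions form a space of dimension $|X|+2r-\rho$. Those with $\xi=0$ form the kernel of the transposed matrix, of dimension $|X|-\rho$. Hence $\dim\Lambda=2r$, and $\Lambda/\{0,w\}$ is a generator of $H_w$. It meets $O$, and \eqref{factors} gives (S1).

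\medskip\noindent\textit{The cost.} Choose the labels uniformly and the edges with probability $\frac12$, all independently. We apply Lemma \ref{conc} to $g=\sum_u1_{B_u}$, revealing the labels of the primes up to $y$ and the edges among these primes. The independence condition clearly holds. Let $a\in\langle P_1\cup P_2\rangle$ be squarefree.

Suppose first that $a$ has prime factors $p_1\in P_1$ and $p_2\in P_2$ above $y$. For a colour $u$, the two label sums are correct with probability $4^{-r}$. The prescribed degrees then add up to $q(u)=0$. The possible edges at $p_1$ or $p_2$ form a spanning tree on the prime factors of $a$. Whatever the other edges are, exactly one subset of this tree gives the prescribed degrees. Thus $a\in B_u$ with probability $4^{-r}2^{1-\omega(a)}$, and $g(a)$ has conditional mean $(4^r+1)2^{-\omega(a)}$. By \eqref{mass}, these $a$ contribute at most $(4^r+1)\kappa$.

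Suppose next that all prime factors of $a$ above $y$ lie in $P_1$. If $a$ has a prime factor in $P_2$, or if $u_1\ne0$, then $a\in B_u$ with probability at most $2^{-\omega_y(a)}$. In the first case use the edges to that prime, and otherwise use the labels. This contribution is negligible by \eqref{negl}. If $a\in\langle P_1\rangle$ and $u_1=0$, then $a$ determines $u_3$ and $u_4$, leaving at most $2^r$ colours. This contributes at most $2^r\kappa$. The same holds with $P_1$ and $P_2$ interchanged.

Almost surely, then, $d(g)\le(4^r+1+2^{r+1})\kappa=(2^r+1)^2\kappa$. Multiplying by $t$ gives (S2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{transfer} to $\lfloor\frac{h-1}2\rfloor$ copies of the scheme in Lemma \ref{two}, together with a $1$-scheme of cost $1$ if $h$ is even. As $r\to\infty$, each $2$-scheme contributes a factor tending to $(3/4)^2$ to $D^h$. It remains to note that $h/\Gamma(\frac1h)=1/\Gamma(1+\frac1h)$.
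\end{proof}

\begin{lem}\label{many}
Let $k\ge2$, $\lambda>0$ and $\sigma>(k!\lambda)^{1/k}+ke^{-\lambda/k}$. Then there is a $k$-scheme of cost $\sigma$.
\end{lem}

\begin{proof}
Let $\eps>0$ be small, and put $\beta=\eps(1-2\eps)$ and $M=\lceil\lambda\beta^{-k}\rceil$. Let $N$ be large in terms of $\eps$ and $k$. A \textit{pattern} is a set $T$ of $k$-tuples from $[N]$, each with distinct entries. It is \textit{dense} if $|T|\ge\beta N^k$, and \textit{sparse} otherwise.

\medskip\noindent\textit{The colours and the family $\cF$.} The colours are the vectors $\mathbf i\in[N]^k$ and the pairs $(j,T)$, where $j\in[k]$ and $T$ is a pattern. Choose $M$ independent, uniformly random $k\times k$ matrices with entries in $[N]$. A matrix \textit{fits} $(T_1,\dots,T_k)$ if its $j$th row lies in $T_j$ for every $j$. Let $\cF$ consist of
\begin{itemize}
\item the set of columns of each of the $M$ matrices whose columns are distinct;
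\item the sets $\{(1,T_1),\dots,(k,T_k)\}$ such that none of the matrices fits $(T_1,\dots,T_k)$.
\end{itemize}
A given set of the first kind occurs with probability at most $Mk!N^{-k^2}$. A set of the second kind with all $T_j$ dense occurs with probability at most $(1-\beta^k)^M\le e^{-\lambda}$. So \eqref{marg} holds with the weights
\[
t_{\mathbf i}=(Mk!)^{1/k}N^{-k},\qquad t_{(j,T)}=\begin{cases}e^{-\lambda/k}&\text{if $T$ is dense,}\\ e^{\lambda}&\text{if $T$ is sparse.}\end{cases}
\]

\medskip\noindent\textit{The sets $B_c$.} For $j\in[k]$ and $i\in[N]$, form a set $R_{j,i}$ by including each squarefree $a\in\langle P_j\rangle$ with probability $\eps^{1/k}k^{-\omega(a)}$, all choices being independent. For squarefree $n\in\langle P_j\rangle$, let $T_j(n)$ be the pattern of those tuples $(i_1,\dots,i_k)$ with distinct entries for which $n\in R_{j,i_1}\cdots R_{j,i_k}$. Put
\[
B_{(i_1,\dots,i_k)}=R_{1,i_1}\cdots R_{k,i_k},\qquad B_{(j,T)}=\{n:T_j(n)=T\}.
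\]
To check (S1), write $n=n_1\cdots n_k$ with $n_j\in\langle P_j\rangle$. If some matrix fits $(T_1(n_1),\dots,T_k(n_k))$, then its columns are distinct, and $n$ lies in the product of the sets $B_{\mathbf i}$ over these columns. Otherwise $\cF$ contains the set of the colours $(j,T_j(n_j))$, and $n_j\in B_{(j,T_j(n_j))}$.

\medskip\noindent\textit{The cost.} We use Lemma \ref{conc} twice, revealing the choices made for the integers up to $y$. The independence condition holds both times, since the variable at $n$ depends only on the choices for the divisors of $n$.

First let $g=\sum_{\mathbf i}1_{B_{\mathbf i}}$, and let $a=a_1\cdots a_k$ be squarefree with $a_j\in\langle P_j\rangle$. If all $a_j>y$, then $g(a)$ has conditional mean $N^k\eps k^{-\omega(a)}$. Otherwise its conditional mean is at most $N^kk^{-\omega_y(a)}$, and the prime factors of $a$ above $y$ avoid some $P_j$. By \eqref{mass} and \eqref{negl}, almost surely $d(g)\le N^k\eps\kappa$.

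Next we show that, almost surely, the set of $n$ with $T_j(n)$ sparse has $d\le\eps\kappa$. Fix a squarefree $n\in\langle P_j\rangle$ and distinct indices $i_1,\dots,i_k$. Let $Z$ count the factorizations $n=a_1\cdots a_k$ with $a_l>y$ and $a_l\in R_{j,i_l}$ for all $l$. It does not depend on the revealed choices. Each of the $k^{\omega(n)}$ ordered factorizations of $n$ has $a_l\in R_{j,i_l}$ for all $l$ with probability $\eps k^{-\omega(n)}$. Hence
\[
\E Z\ge\eps\left(1-k(1-1/k)^{\omega_y(n)}\right).
\]
Consider the ordered pairs of factorizations that agree exactly in a given set of $s<k$ positions. If the other positions of the first contain $\omega'$ primes, there are at most $(k-s)^{\omega'}$ choices for the second. So these pairs contribute to $\E Z(Z-1)$ at most
\[
\eps^{2-s/k}k^{-\omega(n)}\sum_{a_1\cdots a_k=n}\Big(1-\frac sk\Big)^{\omega'}=\eps^{2-s/k}\Big(1-\frac sk\Big(1-\frac sk\Big)\Big)^{\omega(n)}.
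\]
This is $\eps^2$ for $s=0$, and it tends to $0$ as $\omega(n)\to\infty$ for $0<s<k$. Therefore, for some $\omega_0=\omega_0(\eps,k)$,
\[
\p(Z\ge1)\ge\E Z-\tfrac12\E Z(Z-1)\ge\eps(1-\eps)\qquad\text{whenever }\omega_y(n)\ge\omega_0.
\]
Tuples with no common entry give independent events. So the number of tuples with $Z\ge1$, divided by $N^k$, has mean at least $\eps(1-\eps)(1-k^2/N)$ and variance at most $k^2/N$. For large $N$, Chebyshev's inequality shows that $T_j(n)$ is sparse with conditional probability at most $\eps$. The integers with $\omega_y(n)<\omega_0$ satisfy $1\le2^{\omega_0}2^{-\omega_y(n)}$, so they are negligible by \eqref{negl}. Lemma \ref{conc} now gives the assertion.

For fixed $j$ the sets $B_{(j,T)}$ are disjoint subsets of $\langle P_j\rangle$. Altogether,
\[
d\Big(\sum_ct_c1_{B_c}\Big)\le\left((Mk!)^{1/k}\eps+ke^{-\lambda/k}+ke^\lambda\eps\right)\kappa.
\]
As $\eps\to0$, the bracket tends to $(k!\lambda)^{1/k}+ke^{-\lambda/k}$.
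\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Put $k=h-1$ and $\lambda=k\log(ek)$, so that $e^{-\lambda/k}=1/(ek)$. Lemmas \ref{transfer} and \ref{many} give
\[
\Big(\Gamma\Big(\frac1h\Big)c_h\Big)^h\le\frac{h^h}{k^k}\,k!\,\lambda\left(1+\frac{1}{e(k!\lambda)^{1/k}}\right)^k.
\]
Here $h^h/k^k\le eh$. Since $e(k!\lambda)^{1/k}\ge k$, the last factor is at most $e$. So the right side is at most $e^2h\log(eh)\,h!$, as required.
\end{proof}

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{Bo} A. Bouchet, Isotropic systems, \textit{European J. Combin.} 8 (1987), 231--244.

\bibitem{DMS} J. De Beule, K. Metsch and L. Storme, Characterization results on small blocking sets of the polar spaces $Q^+(2n+1,2)$ and $Q^+(2n+1,3)$, \textit{Des. Codes Cryptogr.} 44 (2007), 197--207.

\bibitem{El} D. Ellis, Note on generating all subsets of a finite set with disjoint unions, \textit{Electron. J. Combin.} 16 (2009), N16.

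\bibitem{EIL} D. Ellis, M.-R. Ivan and I. Leader, Tur\'an densities for daisies and hypercubes, \textit{Bull. London Math. Soc.} 56 (2024).

\bibitem{ES} D. Ellis and B. Sudakov, Generating all subsets of a finite set with disjoint unions, \textit{J. Combin. Theory Ser. A} 118 (2011), 2319--2345.

\bibitem{FMS} S. Finch, G. Martin and P. Sebah, Roots of unity and nullity modulo $n$, \textit{Proc. Amer. Math. Soc.} 138 (2010), 2729--2743.

\bibitem{HT} R. R. Hall and G. Tenenbaum, \textit{Divisors}, Cambridge University Press, 1988.

\bibitem{KMST} A. Kocsis, D. Matolcsi, C. S\'andor and G. T\H ot\H os, Multiplicative complements I, \textit{Acta Arith.} 207 (2023), 101--120. Numbering as in arXiv:2204.00412.

\bibitem{KSV} M. Krivelevich, B. Sudakov and V. H. Vu, Covering codes with improved density, \textit{IEEE Trans. Inform. Theory} 49 (2003), 1812--1815.

\bibitem{LLL} S. Li, Y. Li and G. Luo, Asymptotically optimal difference bases in finite abelian groups, arXiv:2612.50646.

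\bibitem{Liu} M. Liu, The minimum density of binary covering codes, arXiv:2612.45940.

\bibitem{Lo} L. Lov\'asz, \textit{Combinatorial Problems and Exercises}, 2nd ed., North-Holland, 1993.

\bibitem{PS} P. P. Pach and C. S\'andor, Multiplicative bases and an Erd\H os problem, \textit{Combinatorica} 38 (2018), 1175--1203.

\bibitem{Pi} O. Pikhurko, Constructions of Tur\'an systems that are tight up to a multiplicative constant, \textit{Adv. Math.} 464 (2025).

\bibitem{Ra} D. Raikov, On multiplicative bases for the natural series, \textit{Mat. Sbornik} 3(45) (1938), 569--576.

\bibitem{Ro} V. R\"odl, On a packing and covering problem, \textit{European J. Combin.} 6 (1985), 69--78.

\end{thebibliography}

\end{document}
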